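\documentclass[12pt]{article}

\usepackage{amsmath,amsthm,amsfonts,amssymb,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{conjecture}{Conjecture}
\newtheorem{corollary}{Corollary}
\newtheorem{claim}{Claim}

\begin{document}

\title{A short proof of the Hamiltonicity of $1$-tough $(2k-2)$-connected
$(P_2\cup kP_1)$-free graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A graph is $(P_2\cup kP_1)$-free if no $k+2$ of its vertices span exactly
one edge. It is $1$-tough if deleting a vertex cut $S$ never leaves more
than $|S|$ components. Settling a conjecture of Shi and Shan, Xu, Li and
Zhou \cite{XLZ} proved that a $1$-tough $(P_2\cup kP_1)$-free graph is
Hamiltonian if it is $2k$-connected, and that connectivity $2k-2$ is enough
when $k\ge 3$. In this paper, we obtain both results from one short,
self-contained argument. It uses only the paths from the proof of the
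Chv\'atal--Erd\H{o}s theorem, the pigeonhole principle, and the relocation
of a single vertex.
\end{abstract}

\section{Introduction}

All graphs are finite and simple, and $V(G)$ and $E(G)$ are the sets of
vertices and edges of a graph $G$. We call $G$ Hamiltonian if it has a
spanning cycle, and $F$-free if none of its induced subgraphs is isomorphic
to $F$. The graph $kP_1$ consists of $k$ isolated vertices, and
$P_2\cup kP_1$ consists of one edge and $k$ isolated vertices.

For $S\subseteq V(G)$, we write $G-S$ for the graph left after deleting
$S$, and $c(G-S)$ for its number of components. The graph $G$ is
$k$-connected if it has more than $k$ vertices and $G-S$ is connected
whenever $|S|<k$. It is $t$-tough if
\[
|S|\ge t\cdot c(G-S)\quad\mbox{whenever}\quad c(G-S)\ge 2.
\]
This notion is due to Chv\'atal \cite{Ch}, who noted that Hamiltonian
graphs are $1$-tough and suggested a partial converse.

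\begin{conjecture}[Chv\'atal \cite{Ch}]
For some constant $t_0$, all $t_0$-tough graphs of order at least three are
Hamiltonian.
\end{conjecture}

No value $t_0<\frac94$ can work \cite{BBV}. The conjecture is known to hold
in several classes defined by a forbidden induced subgraph. For instance,
toughness $1$ suffices for $(P_2\cup 2P_1)$-free graphs \cite{LBZ}, and
toughness $3$ suffices for $(P_2\cup 3P_1)$-free graphs \cite{HG}. The
model for results that also involve connectivity is the following theorem.

\begin{theorem}[Chv\'atal and Erd\H{o}s \cite{CE}]\label{ce}
If $k\ge 2$, then all $k$-connected $(k+1)P_1$-free graphs are Hamiltonian.
\end{theorem}

For $k\ge 4$, Shi and Shan \cite{SS} showed that a $2k$-connected
$(P_2\cup kP_1)$-free graph is Hamiltonian if it is $4$-tough, and they
conjectured that being $1$-tough is enough. Their conjecture follows from
each of the next two theorems.

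\begin{theorem}[Xu, Li and Zhou \cite{XLZ}]\label{xlz}
A $1$-tough $(P_2\cup kP_1)$-free graph $G$ is Hamiltonian if
\begin{enumerate}
\item[(i)] $k\ge 1$ and $G$ is $2k$-connected, or
\item[(ii)] $k\ge 3$ and $G$ is $(2k-2)$-connected.
\end{enumerate}
\end{theorem}

\begin{theorem}[Ota and Sanka \cite{OS}]\label{os}
For $k\ge 2$, a $1$-tough $k$-connected $(P_2\cup kP_1)$-free graph of
minimum degree at least $\frac{3(k-1)}{2}$ is Hamiltonian unless it is the
Petersen graph.
\end{theorem}

Hu, Wang and Shen \cite{HWS} replaced the degree bound in Theorem \ref{os}
by $\frac{7k-6}{5}$. Sanka \cite{Sa} showed that, for $k\ge 4$ and order at
least $k^2+k+1$, connectivity $k-1$ and minimum degree $k$ suffice.

In this paper, we give a short proof of Theorem \ref{xlz} in the following
form. The statement is known, and our contribution is the proof, which uses
none of the results above.

\begin{theorem}\label{main}
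If $k\ge 2$ is an integer and $G$ is a $1$-tough, $(2k-2)$-connected,
$(P_2\cup kP_1)$-free graph, then $G$ is Hamiltonian.
\end{theorem}

Theorem \ref{main} contains Theorem \ref{xlz}(ii), and also Theorem
\ref{xlz}(i) for $k\ge 2$. Its case $k=2$ gives Theorem \ref{xlz}(i) for
$k=1$, because $(P_2\cup P_1)$-free graphs are $(P_2\cup 2P_1)$-free. Since
each vertex cut of a $(k-1)$-tough graph has at least $2k-2$ vertices, we
also recover the following result, proved in \cite{LBZ} for $k=2$ and in
\cite{XLZ} for $k\ge 3$.

\begin{corollary}
If $k\ge 2$, then all $(k-1)$-tough $(P_2\cup kP_1)$-free graphs of order
at least three are Hamiltonian.
\end{corollary}

Like the earlier proofs, ours starts from a longest cycle $C$ and the
independent set $A$ used by Chv\'atal and Erd\H{o}s to prove Theorem
\ref{ce}. The difficulty is to exclude an edge $uv$ of $C$ whose ends both
have neighbors in $A$. In \cite{XLZ} this is done by an induction along the
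segments of $C$, followed by an analysis of the segments of even order. The
closest argument to ours is that of Ota and Sanka
\cite[Claims 3.1--3.3]{OS}, used again in \cite[Claim 3.7]{Sa}. Under the
hypotheses of Theorem \ref{main}, their treatment of the Petersen graph can
be dropped. What remains shows that the components outside $C$ are trivial,
orders $A$ along $C$, excludes a pattern of crossing chords, chooses an
extremal neighbor for each of $u$ and $v$, and builds three further cycles
according to the position of another chord.

We need none of these steps. Each of $u$ and $v$ is adjacent to more than
half of $A$, so they have a common neighbor $a\in A$. Some
Chv\'atal--Erd\H{o}s path starting at $a$ closes to a cycle once $a$ is
removed, and $a$ can then be put back between $u$ and $v$, wherever the
edge $uv$ lies.

The ingredients of this shortcut have precedents. Claim \ref{c1} below is
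the argument of \cite{CE}. Claims \ref{c2} and \ref{c3} and the count
producing the edge $uv$ follow \cite[Lemma 2.3 and Section 3]{OS} and
\cite[Claims 3.2 and 3.6]{Sa}. The cycle that omits $a$ appears in
\cite[Claim 3.4]{Sa}, where it serves to bound the degree of $a$, and
inserting a vertex between two consecutive neighbors is a standard device
(see, e.g., \cite{Ai}). The three cycles of \cite{OS} reduce to our final
cycle when the two extremal neighbors coincide. Our observation is that
choosing a common neighbor at the outset makes this one cycle sufficient.

\section{Preliminaries}

Only notation is needed. For $A\subseteq V(G)$, let $N_G(A)$ be the set of
vertices that have a neighbor in $A$. A path with ends $u$ and $v$ is
called a $(u,v)$-path.

Let $C$ be a cycle of $G$ with a fixed orientation. The vertices just after
and just before $u$ on $C$ are $u^+$ and $u^-$, and $X^+=\{u^+:u\in X\}$
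for $X\subseteq V(C)$. We write $u\overrightarrow{C}v$ and
$u\overleftarrow{C}v$ for the paths from $u$ to $v$ that run forwards and
backwards along $C$, respectively. Both are a single vertex if $u=v$.

For a component $H$ of $G-V(C)$, let $N_C(H)$ be the set of vertices of $C$
that have a neighbor in $H$. For distinct vertices $u\in N_C(H)$ and
$v\in N_C(H)\cup V(H)$, we write $uHv$ for a $(u,v)$-path that meets $H$
and has all its internal vertices in $H$. Such a path exists because $H$ is
connected.

\section{Proof of Theorem \ref{main}}

\begin{proof}[Proof of Theorem \ref{main}]
Assume that $G$ is not Hamiltonian. Being $2$-connected, $G$ has a cycle.
Take a longest cycle $C$, a component $H$ of $G-V(C)$ and a vertex
$x\in V(H)$, and put
\[
U=N_C(H)^+,\qquad A=U\cup\{x\},\qquad S=N_G(A).
\]
For distinct vertices $a\in U$ and $b\in U\cup V(H)$, define the
$(a,b)$-path
\[
P_{ab}=\begin{cases}
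a\overrightarrow{C}b^-Ha^-\overleftarrow{C}b & \mbox{if $b\in U$},\\
a\overrightarrow{C}a^-Hb & \mbox{if $b\in V(H)$}.
\end{cases}
\]
This path contains every edge $ww^+$ of $C$ with $w^+\notin\{a,b\}$. Its
vertex set consists of $V(C)$ and a nonempty subset of $V(H)$. Since $C$ is
longest,
\begin{equation}\label{key}
\mbox{no cycle of $G$ contains all the vertices of $P_{ab}$.}
\end{equation}

\begin{claim}\label{c1}
No edge joins $U$ to $H$, the set $A$ is independent, and $|A|\ge 2k-1$.
\end{claim}

\begin{proof}
By \eqref{key}, the ends of each path $P_{ab}$ are nonadjacent, which gives
the first two assertions. In particular, $U$ is disjoint from $N_C(H)$, and
it is nonempty because $G$ is connected. Thus $N_C(H)$ separates $H$ from
$U$, and so $|U|=|N_C(H)|\ge 2k-2$.
\end{proof}

\begin{claim}\label{c2}
The graph $G-S$ has no edges. Each vertex of $S$ is adjacent to more than
half of the vertices of $A$, and hence to at least two of them.
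\end{claim}

\begin{proof}
The ends of an edge of $G-S$ have no neighbor in $A$, so neither of them
lies in $A$. With any $k$ vertices of $A$ they would induce $P_2\cup kP_1$.
Hence there is no such edge.

Let $v\in S$ have the neighbor $a\in A$. Any $k$ non-neighbors of $v$ in
$A$ would induce $P_2\cup kP_1$ together with $v$ and $a$. So $v$ has at
most $k-1<\frac12|A|$ non-neighbors in $A$. The last assertion holds
because $|A|\ge 3$.
\end{proof}

\begin{claim}\label{c3}
$S\subseteq V(C)$.
\end{claim}

\begin{proof}
Suppose that $y\in S\setminus V(C)$. By Claim \ref{c2}, $y$ has distinct
neighbors $a\in U$ and $b\in A$. By Claim \ref{c1}, $y\notin V(H)$, so $y$
is not on $P_{ab}$. The edges $ya$ and $yb$ now close $P_{ab}$ to a cycle,
contrary to \eqref{key}.
\end{proof}

As $A$ is independent, $A\cap S=\emptyset$. By Claim \ref{c2},
$c(G-S)=|V(G)|-|S|\ge |A|\ge 3$. Since $G$ is $1$-tough, it follows that
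\[
|S|\ge \tfrac12|V(G)|>\tfrac12|V(C)|.
\]
By Claim \ref{c3}, $S$ therefore contains two consecutive vertices $u$ and
$u^+$ of $C$.

By Claim \ref{c2}, $u$ and $u^+$ have a common neighbor $a\in A$. Here
$a\ne x$, since otherwise $u^+\in U\subseteq A$. So $a\in U$ and
$a^+\in S$. By Claim \ref{c2} again, $a^+$ has a neighbor
$b\in A\setminus\{a\}$.

None of $a^+$, $u$, $u^+$ lies in $A$. Hence $P_{ab}$ begins with the edge
$aa^+$, and $P_{ab}-a$ is an $(a^+,b)$-path containing the edge $uu^+$.
Replace this edge by the path $uau^+$, and add the edge $ba^+$. The result
is a cycle through all the vertices of $P_{ab}$, contrary to \eqref{key}.
\end{proof}

\end{document}
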